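\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\W}{\mathfrak{W}_{d,k}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title{Gaussian projections of random vectors and Riesz energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary random vector in $\R^d$, projected onto $k$
Haar-distributed orthonormal directions, with $k\to\infty$ and $k=o(d)$. It is
shown that one geometric quantity decides, up to a factor of two in $k$, whether
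most such projections are close to Gaussian. In the bounded-Lipschitz distance,
it is sufficient that $X/\sqrt d$ be within $o(k^{-1/2})$ of a random unit vector
whose Riesz $2k$-energy is asymptotically minimal, and the same condition with
exponent $(1-\eps)k$ is necessary. Both exponents are optimal. There is a
corresponding criterion in total variation, and both come from two-sided
inequalities valid for every measure on the sphere. In the setting of projection
pursuit, the factor of two is removed for nearly orthogonal data and
$k=o(\log d)$: the distance to Gaussian is then determined by the distribution of
a local dimension of the data set.
\end{abstract}

\maketitle

\section{Introduction}

Low-dimensional projections of a high-dimensional distribution tend to look
Gaussian. The observation goes back to Sudakov \cite{Sud}, and was developed by
Diaconis and Freedman \cite{DF}, von Weizs\"acker \cite{vW} and Bobkov
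\cite{Bob}, among others. When the dimension of the projection is fixed, it is
known exactly which distributions behave in this way. In the following statement,
$X_\theta$ is the projection of $X$ onto $k$ Haar-distributed orthonormal vectors.

\begin{thm}[Diaconis--Freedman \cite{DF}, D\"umbgen--Del Conte-Zerial \cite{DZ}]
\label{fixed}
Fix $k$ and let $d\to\infty$. The conditional law of $X_\theta$ given $\theta$
tends to the standard Gaussian law, weakly in probability, if and only if
$|X|^2/d\to1$ and $\inprod{X}{X'}/d\to0$ in probability, where $X'$ is an
independent copy of $X$.
\end{thm}

Meckes \cite{M1} took up the question of how fast $k$ may grow with $d$. Under
bounds on the covariance of $X$ and on the fluctuations of $|X|$, she showed that
$k=c\sqrt{\log d}$ is possible in the bounded-Lipschitz distance, and later
\cite{M2} that the worst case under such hypotheses is $2\log d/\log\log d$.
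Individual vectors can do far better: for isotropic log-concave $X$, Klartag
\cite{Kla} reached a power of $d$. Further sufficient conditions, for projections
by Gaussian matrices, were found by Reeves \cite{Ree}. These results do not say
how large $k$ can be for a given $X$. In \cite{M2} the problem is presented as a
measure-theoretic Dvoretzky theorem. For norms, the critical dimension of each
individual space is known up to a universal factor, by Milman and Schechtman
\cite{MS}; no counterpart for measures seems to have been available.

This paper supplies such a counterpart, and with it a version of Theorem
\ref{fixed} for all $k=o(d)$. Let $\sigma$ be the uniform probability measure on
$\s^{d-1}$. For a probability measure $\nu$ on $\s^{d-1}$ and $0<\alpha<d-1$,
define the Riesz energy and the \emph{excess energy} by
$$I_\alpha(\nu):=\iint\frac{d\nu(x)\,d\nu(x')}{|x-x'|^\alpha},\qquad
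\En_\alpha(\nu):=\frac{I_\alpha(\nu)}{I_\alpha(\sigma)}-1\ge0.$$
It will be shown that typical $k$-dimensional projections of $X$ are Gaussian if a
negligible perturbation of $X/\sqrt d$ has $\En_{2k}\to0$, and only if a
negligible perturbation has $\En_{(1-\eps)k}\to0$. No assumption is made on $X$.
Like the conditions of Theorem \ref{fixed}, the energy involves only the inner
product of two independent points.

Sufficiency is a second moment computation, and necessity is the main
contribution. The result can be read as a high-dimensional form of Marstrand's
projection theorem, whose proof by Kaufman and Mattila (see \cite{Mat}) relates
finiteness of $I_k$ to absolute continuity of projections. That argument loses
factors of size $C^k$, whereas here the energy has to be controlled within a
factor $1+o(1)$. Related converse questions arise for random shifts of a Gaussian
vector. Shamov \cite{Sha} proved by a factorization argument that polynomial
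moments of the inner product are necessary for absolute continuity, and discusses
Kahane's condition, in which the second moment exponent is also halved. Abdalla,
Paouris and Vershynin \cite{APV} prove a converse to the second moment bound for
shifts satisfying a regularity condition.

The following notation is used. A point $\theta$ of the Stiefel manifold $\W$ is
regarded as a $k\times d$ matrix with orthonormal rows
$\theta_1,\ldots,\theta_k$, so that $X_\theta=\theta X$. It is always
Haar-distributed and independent of $X$, and distances involving $X_\theta$ are
conditional on $\theta$. Standard Gaussian vectors are denoted by $Z,Z'$, and
$B(x,t)$ is an open Euclidean ball. With
$\|f\|_{BL}:=\max\{\|f\|_\infty,\mathrm{Lip}(f)\}$, put
$$d_{BL}(P,Q):=\sup_{\|f\|_{BL}\le1}\int f\,d(P-Q),\qquad
d_H^2(P,Q):=\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2,$$
and $d_{TV}(P,Q):=\sup_A|P(A)-Q(A)|$. Then $d_{BL}\le2d_{TV}$ and
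$d_{TV}^2\le d_H^2\le2d_{TV}$, and both $d_H^2$ and $4d_{TV}^2$ are at most the
$\chi^2$-divergence. For any coupling of $X$ and $X'$, Jensen's inequality gives
\begin{equation}\label{couple}
\E d_{BL}(X_\theta,X'_\theta)\le\E\min\big\{2,\sqrt{k/d}\,|X-X'|\big\}.
\end{equation}

If $\mu$ is a measure on $\s^{d-1}$, then $\mu_\theta$ is its image under
$x\mapsto\sqrt d\,\theta x$. The measure $\sigma_\theta$ does not depend on
$\theta$. Its density $q$ is proportional to $(1-|y|^2/d)_+^{(d-k-2)/2}$, and it
is also the density of $\sqrt d\,\theta x$ for each fixed unit vector $x$. If $Y$
has density $q$ and $k\le d-4$, then
\begin{equation}\label{q}
q(y)\le(2\pi)^{-k/2}e^{-\frac{d-k-2}{2d}|y|^2},\qquad \E|Y|^2=k,\qquad
\mathrm{Var}\,|Y|^2\le2k,
\end{equation}
and, by a theorem of Diaconis and Freedman \cite{DF2},
\begin{equation}\label{borel}
d_{TV}(Y,Z)\le\frac{2(k+3)}{d-k-3}.
\end{equation}

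Let $\Hm_m$ be the space of real harmonic polynomials on $\R^d$, homogeneous of
degree $m$, with the norm $\|\cdot\|$ of $L^2(\sigma)$. The component
$\nu_m\in\Hm_m$ of a measure $\nu$ is defined by
$\int F\,d\nu=\int F\nu_m\,d\sigma$ for $F\in\Hm_m$. Writing
$(a)_m=a(a+1)\cdots(a+m-1)$, one has
\begin{equation}\label{expand}
\En_\alpha(\nu)=\sum_{m\ge1}w_m(\alpha)\|\nu_m\|^2,\qquad
w_m(\alpha):=\frac{(\alpha/2)_m}{(d-1-\alpha/2)_m}.
\end{equation}
This and the other classical facts needed are collected in the appendix. The dual
norm of a finite sum $F=\sum_{m\ge1}F_m$, $F_m\in\Hm_m$, is given by
$\|F\|_\alpha^2:=\sum_m\|F_m\|^2/w_m(\alpha)$.

By duality, if no measure near $\mu$ has small excess energy, then some $F$ with
small $\|F\|_\alpha$ is large on a substantial part of $\mu$. This function of $x$
has to be converted into a bounded Lipschitz function of the projection $\theta x$
which distinguishes $\mu_\theta$ from $\sigma_\theta$. Three ranges of degrees are
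treated separately.

{\em 1. Dispose of the degrees $m\gg k$ by a covering argument.} Points around
which $\mu$ is too concentrated project into a small set. Once they are removed,
these degrees contribute almost nothing to \eqref{expand}.

{\em 2. For $m\ll k$, continue $F$ into the complex domain.} From $\theta$ and
$\theta x$ one can compute a point of $\C^d$ of the form $x+t(u+iv)$, where $(u,v)$
is a uniform orthonormal pair in $x^\perp$. The error $t(u+iv)$ is very large, but
it is circularly symmetric, and so one-variable function theory applies. This step
gives the precision $1+o(1)$.

{\em 3. For $m$ of order $k$, compare entropies.} Subharmonicity of $\log|F|$
limits the information that a point of $\{|F|\text{ large}\}$ can carry through
white noise. An interpolation transfers this limit to the projection, with the sharp
constant.

\section{Random Projections}

For $0\le r<1$, let $\nu^r$ be the law of $\sqrt{1-r^2}\,x+ru$, where $x$ has law
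$\nu$ and $u$ is a uniform unit vector in $x^\perp$. This operation moves points by
at most $2r$, and $\nu^0=\nu$. For a probability measure $\mu$ on $\s^{d-1}$, define
$$\Delta_{\alpha,r}(\mu):=\min\Big\{1,\ \inf_{\nu\ll\mu}
\big[d_{TV}(\mu,\nu)+\En_\alpha(\nu^r)\big]\Big\},$$
where the infimum is over probability measures.

\begin{thm}\label{hell}
For each $\eps\in(0,1)$ there are $c,C>0$ such that, if $C\le k\le d/C$, then every
probability measure $\mu$ on $\s^{d-1}$ satisfies
$$c\,\Delta_{(1-\eps)k,0}(\mu)-e^{-ck}\le\E d_H^2(\mu_\theta,\sigma_\theta)
\le4\Delta_{2k,0}(\mu).$$
\end{thm}

\begin{thm}\label{bl}
Under the same hypotheses, with $r=k^{-1/2-\eps/8}$,
$$c\,\Delta_{(1-\eps)k,r}(\mu)-e^{-ck}\le\E d_{BL}(\mu_\theta,\sigma_\theta)
\le3\sqrt{\Delta_{2k,r}(\mu)}+2k^{-\eps/8}.$$
\end{thm}

Now consider a sequence of random vectors $X\in\R^d$ and integers $k$, with
$k\to\infty$ and $k/d\to0$; the index of the sequence is suppressed. Say that
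$(\mathrm E_\alpha)$ holds if $X$ can be coupled with a random unit vector $U'$, of
law $\nu$, so that
$$\sqrt k\,\Big|\frac X{\sqrt d}-U'\Big|\to0\ \text{ in probability}
\qquad\text{and}\qquad\En_\alpha(\nu)\to0.$$
Say that $(\mathrm E^*_\alpha)$ holds if this can be done with
$\P[U'=X/|X|]\to1$.

\begin{thm}\label{crit}
For every such sequence and every fixed $\eps\in(0,1)$,
\begin{align*}
(\mathrm E_{2k})\ &\Longrightarrow\ \E d_{BL}(X_\theta,Z)\to0\
\Longrightarrow\ (\mathrm E_{(1-\eps)k}),\\
(\mathrm E^*_{(2+\eps)k})\ &\Longrightarrow\ \E d_{TV}(X_\theta,Z)\to0\
\Longrightarrow\ (\mathrm E^*_{(1-\eps)k}).
\end{align*}
\end{thm}

\begin{thm}\label{opt}
For each $\eps\in(0,1)$, there is a sequence for which $\E d_{TV}(X_\theta,Z)\to0$
but $(\mathrm E_{(1+\eps)k})$ fails. There is also a sequence for which
$(\mathrm E^*_{(2-\eps)k})$ holds but $\E d_{BL}(X_\theta,Z)\not\to0$.
\end{thm}

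Thus the critical dimension of an arbitrary random vector lies between
$\alpha/2$ and $\alpha$, to first order, where $\alpha$ is the exponent at which
the energy condition breaks down, and neither end of this range can be improved.

For the rest of the section, $c$ and $C$ are positive constants depending only on
$\eps$, and $k$ and $d/k$ are assumed sufficiently large in terms of $\eps$. The
pair $(r_*,r)$ is either $(0,0)$ or $(k^{-1/2},k^{-1/2-\eps/8})$; the first choice
serves for Theorem \ref{hell} and the second for Theorem \ref{bl}.

Let $Q_\mu$ be the law of $(\theta,y)=(\theta,\sqrt d\,\theta U)$ on
$\W\times\R^k$, where $U$ has law $\mu$. Write $Q_x$ for $Q_{\delta_x}$ and
$Q_\mu\psi$ for $\int\psi\,dQ_\mu$. Under $Q_\sigma$, the variables $\theta$ and $y$
are independent. Put
$$\delta(\mu):=\min\big\{\E d_{BL}(\mu_\theta,\sigma_\theta),\
\E d_H^2(\mu_\theta,\sigma_\theta)\big\}.$$
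The identity $dP-dQ=(\sqrt{dP}-\sqrt{dQ})^2+2\sqrt{dQ}(\sqrt{dP}-\sqrt{dQ})$ gives
$\int\psi\,d(P-Q)\le(1+\|\psi\|_\infty)d_H^2(P,Q)+\int\psi^2dQ$. Consequently
\begin{equation}\label{test}
Q_\mu\psi\le Q_\sigma\psi+Q_\sigma\psi^2+
\big(1+\sup_\theta\|\psi(\theta,\cdot)\|_{BL}\big)\delta(\mu).
\end{equation}
For $\B\subseteq\W\times\R^k$ with sections $\B_\theta$, let
$\B^+:=\{(\theta,y):\mathrm{dist}(y,\B_\theta)<2\}$. The choices $\psi=\one_\B$ and
$\psi=(1-\mathrm{dist}(y,\B_\theta))_+$ yield
\begin{equation}\label{testset}
Q_\mu(\B)\le2Q_\sigma(\B)+2\E d_H^2(\mu_\theta,\sigma_\theta),\qquad
Q_\mu(\B)\le2Q_\sigma(\B^+)+2\delta(\mu).
\end{equation}

\medskip

The first two lemmas carry out Step 1. Call $x\in\s^{d-1}$ \emph{heavy} if
$\mu(B(x,t))>(100t)^{k-1}$ for some $t\ge r_*$, and let $H$ be the (open) set of
heavy points.

\begin{lem}\label{heavy}
There is a set $\B$ with $Q_x(\B)\ge1-C/k$ for all $x\in H$, and with the following
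property. If $r_*=0$, then $\B$ is invariant under dilations of $y$ and
$Q_\sigma(\B)\le e^{-k}$. If $r_*=k^{-1/2}$, then $Q_\sigma(\B^+)\le e^{-k}$.
\end{lem}

\begin{proof}
By the Vitali covering lemma, $H$ is covered by countably many balls $B(x_i,5t_i)$
with $t_i\ge r_*$ and $\sum_i(100t_i)^{k-1}\le1$. Let
$$\B:=\{(\theta,y):\mathrm{dist}(y,\R\theta x_i)\le20t_i|y|\text{ for some }i\},$$
with the additional requirement $|y|\ge\sqrt k/2$ if $r_*>0$. If
$x\in B(x_i,5t_i)$, then by \eqref{q}, with $Q_x$-probability at least $1-C/k$,
both $|y|\ge\sqrt k/2$ and $|y-\sqrt d\,\theta x_i|\le10t_i\sqrt k$. In that case
$(\theta,y)\in\B$.

A uniform point of $\s^{k-1}$ is within distance $t$ of a given line through the
origin with probability at most $t^{k-1}$. Thus $Q_\sigma(\B)\le(0.2)^{k-1}$. If
$r_*=k^{-1/2}$, every point of $\B^+$ satisfies
$\mathrm{dist}(y,\R\theta x_i)\le30t_i|y|$ for some $i$, and so
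$Q_\sigma(\B^+)\le(0.3)^{k-1}$.
\end{proof}

\begin{lem}\label{tail}
There is $L=L(\eps)\ge1$ with the following property. Let $(\alpha,s)$ be either
$((1-\eps)k,k-1)$ or $(k,(1+\eps)k)$. Let $\nu\le k\mu$ be a probability measure
such that $\mu(B(x,t))\le(100t)^s$ for all $t\ge r_*$ and $\nu$-almost all $x$. Then
$I_\alpha(\nu^r)<\infty$ and
$$\sum_{m>Lk}w_m(\alpha)\|(\nu^r)_m\|^2\le8^{-k}.$$
\end{lem}

\begin{proof}
Let $\beta=\alpha+\eps k/2$. In all cases $\beta\le s-1$ and $r_*^s\le r^\beta$.
Splitting the integral at $r_*$ and at $1$ shows that for $\nu$-almost all $x$,
$$\int\frac{d\mu(x')}{\max\{|x-x'|,r\}^\beta}
=\beta\int_r^\infty\frac{\mu(B(x,t))}{t^{\beta+1}}\,dt\le100^s+100^s\beta+1.$$
By \eqref{smooth} and \eqref{Isigma}, $\En_\beta(\nu^r)\le C_0^k$ for an absolute
constant $C_0$. By \eqref{ratio}, the sum in the statement is at most
$(1+L)^{-\eps k/4}C_0^k$.
\end{proof}

Until the proofs of Theorems \ref{hell} and \ref{bl} are complete, put
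$\alpha:=(1-\eps)k$ and $\eta:=\eps/30$. Step 2 rests on the following consequence
of a Remez-type inequality on the circle.

\begin{lem}\label{circle}
There is $K=K(\eta)\ge1/\eta$ with the following property. Let $g_1,\ldots,g_M$ be
polynomials of one complex variable with $\deg g_m\le m$, let
$g=\mathrm{Re}\sum_mg_m$, and let $A$ be the set of points of the unit circle at
which $|g_m|\le(1+\eta)^{-m}$ for every $m$. Then, with respect to normalized arc
length,
$$\min\{g(0),1\}\le\int\big(g\one_A+K\one_{A^c}\big).$$
\end{lem}

\begin{proof}
Let $t=(1+\eta)^{-1/4}$. If $|A^c|>(1-t)/4$, the right side is at least
$K(1-t)/4-1/\eta$, which exceeds $1$ for large $K$. Suppose then that
$|A^c|\le(1-t)/4$. Let $P=(1+\eta)^mg_m$, and let $N$ be the maximum of $|P|$ on the
unit circle. If $N>1$, bounding $\log|P|$ by its Poisson integral gives
$$\max_{|\omega|=t}\log|P(\omega)|\le\frac{1+t}{1-t}|A^c|\log N\le\frac12\log N.$$
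The maximum principle for $\omega^{-m}P(\omega)$ on $\{|\omega|\ge t\}$ now gives
$N\le t^{-m}\sqrt N$. In either case $N\le t^{-2m}$, that is,
$|g_m|\le(1+\eta)^{-m/2}$ on the whole circle. Hence $g\le K$ there if $K$ is large,
and the claim follows from $g(0)=\int g$.
\end{proof}

\begin{lem}\label{low}
Let $F=\sum_{1\le m\le\eta k}F_m$ with $F_m\in\Hm_m$. There is a function
$\psi$ on $\W\times\R^k$ such that $\|\psi(\theta,\cdot)\|_{BL}\le C$ for all
$\theta$,
$$Q_\sigma\psi+Q_\sigma\psi^2\le C\|F\|_\alpha^2,\qquad\text{and}\qquad
Q_x\psi\ge\min\{F(x),1\}\quad\text{for all }x\in\s^{d-1}.$$
\end{lem}

\begin{proof}
By discarding the last row of $\theta$ if necessary, one may assume that $k$ is even;
it remains true that $\alpha\le(1-\eps/2)k$ and $m\le2\eta k$. Fix an antisymmetric
orthogonal $k\times k$ matrix $J$. On the shell
$\Sigma:=\{y:\big||y|-\sqrt k\big|\le\eta\sqrt k\}$, define
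$$z(y):=\frac{\sqrt d}{|y|^2}\Big(y+i\sqrt{1-|y|^2/d}\;Jy\Big)\in\C^k.$$
Put $\rho:=\eta\sqrt{2d}/k$. For $y,y'\in\Sigma$ one has $|z(y)|\le\sqrt{2d}/|y|$
and $|z(y)-z(y')|\le C\sqrt d\,|y-y'|/k$. Thus, for some $c_0=c_0(\eps)>0$,
\begin{equation}\label{z}
|z(y)|+\rho\sqrt k\le(1+3\eta)\sqrt{2d/k},\qquad
|z(y)-z(y')|\le\rho|y-y'|/c_0.
\end{equation}
Extend $F_m$ to $\C^d$ as a polynomial, and set
\begin{gather*}
f_m(\theta,y):=F_m(\theta^Tz(y)),\qquad f:=\mathrm{Re}\sum_mf_m,\\
G_m(\theta,y):=\sup_{h\in\C^k,\,|h|\le\rho}\big|F_m\big(\theta^T(z(y)+h)\big)\big|,
\qquad\Gamma^2:=\sum_m(1+\eta)^{2m}G_m^2.
\end{gather*}
Note that $|f|\le\sum_mG_m\le\Gamma/\eta\le K\Gamma$.

First fix $y\in\Sigma$, write $z=z(y)$, and average over $\theta$. Since $m\ge1$,
$\E f(\theta,y)=0$. If $T$ is the symmetric tensor of $F_m$, then
$F_m(\theta^T(z+h))$ equals
$$\sum_{j=0}^m\binom mj\sum_{i_1,\ldots,i_j\le k}h_{i_1}\cdots h_{i_j}
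\inprod{T}{(\theta^T)^{\otimes m}\big(z^{\otimes(m-j)}\otimes e_{i_1}\otimes\cdots
\otimes e_{i_j}\big)}.$$
Apply the Cauchy--Schwarz inequality to the inner sum, and then Minkowski's
inequality and \eqref{schur}. This gives
$$\E G_m^2\le\big(|z|+\rho\sqrt k\big)^{2m}\frac{m!\|T\|^2}{(d-1)^m}.$$
By \eqref{z} and \eqref{tensor},
$$(1+\eta)^{2m}\E G_m^2\le\left[(1+\eta)^2(1+3\eta)^2\,\frac{\alpha+2m}{k}\cdot
\frac{d(d+2m)}{(d-1)(d-k)}\right]^m\|F_m\|_\alpha^2.$$
The bracket is at most $\exp(12\eta-\eps/2+Ck/d)\le1$. Therefore
\begin{equation}\label{Gamma}
\E\,\Gamma(\theta,y)^2\le\|F\|_\alpha^2\qquad(y\in\Sigma).
\end{equation}

Next, $f$ is replaced by a bounded Lipschitz function. Let
$$\psi_1(\theta,y):=\min\Big\{K,\ \inf_{y'\in\Sigma:\ \Gamma(\theta,y')\le1}
\big[f(\theta,y')+2K|y-y'|/c_0\big]\Big\},$$
so that $|\psi_1|\le K$ and $\|\psi_1(\theta,\cdot)\|_{BL}\le C$. Let $A$ be the set
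of $(\theta,y)\in\W\times\Sigma$ at which $|f_m|\le(1+\eta)^{-m}$ for every $m$. Then
\begin{equation}\label{minor}
\psi_1\ge f\one_A+K\one_{A^c}\qquad\text{on }\W\times\Sigma.
\end{equation}
Indeed, the right side is at most $K$, and a point $y'$ with $|y-y'|>c_0$
contributes at least $K$ to the infimum. If instead $|y-y'|\le c_0$ and
$\Gamma(\theta,y')\le1$, then $(\theta,y)\in A$ by \eqref{z}. In addition, the
holomorphic function $h\mapsto F(\theta^T(z(y')+h))$ is bounded by $K$ for
$|h|\le\rho$, so the Schwarz lemma gives
$f(\theta,y)\le f(\theta,y')+2K|y-y'|/c_0$. This proves \eqref{minor}.

It follows that $\psi_1=f$ wherever $\Gamma\le1$, and hence that
$|\psi_1-f|\le2K\Gamma^2$ and $|\psi_1|\le K\Gamma$ on $\W\times\Sigma$. By
\eqref{q} there is a function $\chi\ge0$ supported in $\Sigma$ with
$\|\chi\|_{BL}\le2$ and $\int\chi q=1$. Put
$\psi(\theta,y):=\chi(y)\psi_1(\theta,y)$. The bound on
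$Q_\sigma\psi+Q_\sigma\psi^2$ now follows from \eqref{Gamma} and $\E f=0$.

Finally, fix $x$, let $y=\sqrt d\,\theta x$, and suppose that $y\in\Sigma$. Put
$a=|y|/\sqrt d$. The unit vector $\theta^Ty/|y|$ has inner product $a$ with $x$, so
it equals $ax+\sqrt{1-a^2}\,u$ for a unit vector $u\perp x$. Since
$\inprod{Jy}{y}=0$, the unit vector $v:=\theta^TJy/|y|$ is orthogonal to both $x$
and $u$. In this notation,
$$\theta^Tz(y)=x+\frac{\sqrt{1-a^2}}a\,(u+iv).$$
Replacing $\theta$ by $\theta O$, for an orthogonal $O$ fixing $x$, preserves $y$ and
replaces $(u,v)$ by $(O^Tu,O^Tv)$. Given $y$, the pair $(u,v)$ is therefore a uniform
orthonormal pair in $x^\perp$, and $u+iv$ has the same law as $\omega(u+iv)$ whenever
$|\omega|=1$. Apply Lemma \ref{circle} to
$$g_m(\omega):=F_m\Big(x+\omega\frac{\sqrt{1-a^2}}a(u+iv)\Big)$$
and average over $(u,v)$. By \eqref{minor}, the conditional expectation of $\psi_1$
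given $y$ is at least $\min\{F(x),1\}$. Integrating against $\chi q$ completes the
proof.
\end{proof}

Step 3 begins with a comparison between a projection and an observation in white
noise. Interpolations between these two channels were used for product distributions
and Gaussian matrices by Korada and Macris \cite{KM} and by Barbier, Dia, Macris and
Krzakala \cite{BDMK}; adding one row at a time is as in Reeves and Pfister \cite{RP}.
The version below holds for every distribution. Differential entropy is denoted by
$\mathsf h$.

\begin{lem}\label{interp}
Let $U$ be a random unit vector, let $Y=\sqrt d\,\theta U$, and let $\iota(t)$ be the
mutual information between $U$ and $\sqrt t\,U+Z'$. For all $\lambda,\tau>0$,
$$\mathsf h(Y+\tau Z\,|\,\theta)\le\iota(\lambda)+
\frac k2\log\Big(\frac{2\pi k}\lambda\cdot\frac d{d-k}\Big)
+\frac{\lambda\tau^2}2+\frac\lambda{\sqrt k}.$$
\end{lem}

\begin{proof}
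Suppose that one observes $\theta$, $\sqrt t\,U+Z'$ and the first $j$ coordinates of
$Y+\tau Z$. Let $\Phi_j(t)$ be the mutual information between $U$ and these
observations, $\hat U$ the conditional mean of $U$, and $M_j(t):=\E|U-\hat U|^2$.
Then $M_j$ is non-increasing with values in $[0,1]$, and $\Phi_j'=M_j/2$ by the
identity of Guo, Shamai and Verd\'u \cite{GSV}.

The vector $\hat U$ depends on $\theta$ only through $\theta_1,\ldots,\theta_j$.
Given these rows, $U$ and $\hat U$, the row $\theta_{j+1}$ is uniform on the unit
sphere of a subspace of dimension $d-j$. So for $j<k$,
$d\,\E\langle\theta_{j+1},U-\hat U\rangle^2\le bM_j(t)$, where $b:=d/(d-k)$. Put
$a:=\lambda/k$. Since Gaussians maximize entropy for a given variance,
$$\Phi_{j+1}(t)-\Phi_j(t)\le\frac12\log\Big(1+\frac{bM_j(t)}{\tau^2}\Big)
\le\frac a2M_j(t)+\phi,\qquad
\phi:=\frac12\log\frac b{ea\tau^2}+\frac{a\tau^2}2,$$
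where the second inequality uses the tangent to the logarithm at $b/(a\tau^2)$. As
$\Phi_j(t+a)-\Phi_j(t)\ge\frac a2M_j(t+a)$, it follows that
$$\Phi_{j+1}(t)\le\Phi_j(t+a)+\phi+\frac a2\big(M_j(t)-M_j(t+a)\big).$$
Let $\bar\Phi_j(t)$ be the average of $\Phi_j$ over $[t,t+a\sqrt k]$. The integral of
$M_j(t)-M_j(t+a)$ over any interval is at most $a$, so
$\bar\Phi_{j+1}(t)\le\bar\Phi_j(t+a)+\phi+a/(2\sqrt k)$. Iterating, and using
$\Phi_0=\iota$ and $\iota'\le1/2$,
$$\Phi_k(0)\le\bar\Phi_k(0)\le\bar\Phi_0(\lambda)+k\phi+\frac{a\sqrt k}2
\le\iota(\lambda)+k\phi+a\sqrt k.$$
It remains to note that
$\Phi_k(0)=\mathsf h(Y+\tau Z\,|\,\theta)-\frac k2\log(2\pi e\tau^2)$.
\end{proof}

Define $\gamma>0$ by $e^{8\gamma}=(1+2\eta)^{\eps/2}$, and let $L$ be as in Lemma
\ref{tail}.

\begin{lem}\label{mid}
Let $\eta k<m\le Lk$, let $F\in\Hm_m$ with $\|F\|_\alpha\le1$, and let $\nu$ be a
probability measure on $\{x\in\s^{d-1}:|F(x)|\ge e^{-\gamma k}\}$. Then there is a
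set $\B$ with $Q_\nu(\B)\ge c$ and $Q_\sigma(\B^+)\le e^{-2\gamma k}$.
\end{lem}

\begin{proof}
By \eqref{ratio}, $\|F\|_k^2\le e^{-8\gamma k}$. Let $T$ be the tensor of $F$, let $U$
have law $\nu$, and put $\lambda:=2m+k$. If $Z',Z''$ are independent standard Gaussian
vectors in $\R^d$, then $Z'+iZ''$ is circularly symmetric. Since $\log|F|$ is
subharmonic on complex lines,
\begin{align*}
m\log\lambda-2\gamma k\le\E\log\big|F(\sqrt\lambda\,U)\big|^2
&\le\E\log\big|F(\sqrt\lambda\,U+Z'+iZ'')\big|^2\\
&\le\frac\lambda2-\iota(\lambda)+\log\big(2^mm!\|T\|^2\big).
\end{align*}
The last step is the variational inequality for relative entropy: the relative entropy
of $\sqrt\lambda\,U+Z'$ with respect to $Z'$ is $\lambda/2-\iota(\lambda)$, and
$\E|F(Z'+iZ'')|^2=2^mm!\|T\|^2$. By \eqref{tensor},
$m!\|T\|^2\le e^{Ck^2/d-8\gamma k}(k/2)_m$, while
$$\log(k/2)_m\le\int_{k/2}^{\lambda/2}\log t\,dt
=\frac\lambda2\log\frac\lambda2-\frac k2\log\frac k2-m.$$
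Together these give
$$\iota(\lambda)\le\frac k2\log\frac{e\lambda}k-6\gamma k+\frac{Ck^2}d.$$
Take $\tau^2=\gamma/(2L+1)$. For $k$ and $d/k$ large, Lemma \ref{interp} yields
$$\mathsf h(Y+\tau Z\,|\,\theta)\le\frac k2\log(2\pi e)-5\gamma k.$$

Let $p_\theta$ be the conditional density of $Y+\tau Z$, and let
$\ell(\theta,y):=\log p_\theta(y)+\frac k2\log(2\pi e)$. Then $\ell\le Dk$ with
$D:=\log(\sqrt e/\tau)$, and $\E\ell(\theta,Y+\tau Z)\ge5\gamma k$. Hence there is a
point $z\in\R^k$ with $Q_\nu[\ell(\theta,y+z)\ge4\gamma k]\ge\gamma/D$. By \eqref{q},
the set
$$\B:=\big\{(\theta,y):\ell(\theta,y+z)\ge4\gamma k,\ |y|^2\ge(1-\gamma)k\big\}$$
has $Q_\nu(\B)\ge\gamma/(2D)$.

Now $Dk-\ell(\theta,y)=-\log\int e^{-|y-\xi|^2/(2\tau^2)}d\nu_\theta(\xi)$. If
$|y-y'|\le2$, then $|y'-\xi|^2\le(1+k^{-1/2})|y-\xi|^2+4(1+\sqrt k)$, and Jensen's
inequality gives
$$Dk-\ell(\theta,y')\le(1+k^{-1/2})\big(Dk-\ell(\theta,y)\big)+C\sqrt k.$$
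So $\ell(\theta,y+z)\ge3\gamma k$ on $\B^+$. By \eqref{q}, also
$q(y)\le(2\pi e)^{-k/2}e^{\gamma k}$ on $\B^+$. Thus
$q(y)\le e^{-2\gamma k}p_\theta(y+z)$ on $\B^+$, and integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{hell} and \ref{bl}]
By \eqref{chi}, $\E\chi^2(\nu_\theta\,|\,\sigma_\theta)\le\En_{2k}(\nu)$ for every
$\nu$. The triangle inequality and \eqref{couple} therefore give
\begin{align*}
\E d_H^2(\mu_\theta,\sigma_\theta)&\le4d_{TV}(\mu,\nu)+2\En_{2k}(\nu),\\
\E d_{BL}(\mu_\theta,\sigma_\theta)&\le2d_{TV}(\mu,\nu)+2r\sqrt k+
\sqrt{\En_{2k}(\nu^r)},
\end{align*}
and the upper bounds follow.

For the lower bounds, it will be shown that for either choice of $(r_*,r)$,
\begin{equation}\label{main}
\Delta_{\alpha,r}(\mu)\le C\delta_1,\qquad\text{where }\
\delta_1:=\delta(\mu)+\mu(H)+e^{-\gamma k/2}.
\end{equation}
This suffices: by Lemma \ref{heavy} and \eqref{testset}, $\mu(H)$ is at most
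$4e^{-k}+4\E d_H^2(\mu_\theta,\sigma_\theta)$ if $r_*=0$, and at most
$4e^{-k}+4\delta(\mu)$ if $r_*=k^{-1/2}$.

Since $\Delta_{\alpha,r}\le1$, one may assume that $\delta_1$ is small. Let $\mu'$ be
$\mu$ conditioned on $H^c$; then $\delta(\mu')\le4\delta_1$. The claim is that there
is $C_1=C_1(\eps)\ge1$ such that every $F=\sum_{1\le m\le Lk}F_m$ satisfies
\begin{equation}\label{dual}
\int\min\{F,1\}\,d\mu'\le C_1\big(\|F\|_\alpha^2+\delta_1\big).
\end{equation}
This is trivial unless $\|F\|_\alpha\le1$. In that case let $S$ be the set on which
$|F_m|\ge e^{-\gamma k}$ for some $m>\eta k$, and partition $S$ into sets $S_m$
according to the least such $m$. For each $S_m$ of positive measure, apply Lemma
\ref{mid} to $\mu'$ conditioned on $S_m$. The union $\B$ of the resulting sets has
$Q_{\mu'}(\B)\ge c\mu'(S)$ and $Q_\sigma(\B^+)\le Lke^{-2\gamma k}$. By
\eqref{testset}, $\mu'(S)\le C\delta_1$. Let $\psi$ be given by Lemma \ref{low} for
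$\sum_{m\le\eta k}F_m$. As $\psi$ is bounded,
$$\min\{F(x),1\}\le Q_x\psi+C\one_S(x)+Lke^{-\gamma k}.$$
Integrating with respect to $\mu'$ and using \eqref{test} proves \eqref{dual}.

Now consider the expression
$$\int(1-g+gF)\,d\mu'-C_1\|F\|_\alpha^2.$$
It is concave in $F$, and it is affine and continuous in $g$ on the weak$^*$ compact
convex set $\{g\in L^\infty(\mu'):0\le g\le1\}$. By \eqref{dual}, its minimum over $g$
is at most $C_1\delta_1$ for each $F$. By the minimax theorem, one $g$ achieves this
bound for all $F$ at once. Maximizing over $F$ gives
$$\int(1-g)\,d\mu'+\frac1{4C_1}\sum_{1\le m\le Lk}w_m(\alpha)\|(g\mu')_m\|^2
\le C_1\delta_1.$$
Let $\nu$ be $g\mu'$, normalized to be a probability measure. Then $\nu\le4\mu$,
$\nu(H)=0$ and $d_{TV}(\mu,\nu)\le C\delta_1$. By \eqref{smooth}, the degrees
$m\le Lk$ contribute at most $C\delta_1$ to $\En_\alpha(\nu^r)$. By Lemma \ref{tail},
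the others contribute at most $8^{-k}$. This proves \eqref{main}.
\end{proof}

To pass to arbitrary random vectors, it remains to account for the length of $X$.

\begin{proof}[Proof of Theorem \ref{crit}]
Write $X=R\sqrt d\,U$ with $R\ge0$ and $|U|=1$, and let $\mu$ be the law of $U$.

Suppose first that $\E d_{BL}(X_\theta,Z)\to0$. One has $|\theta X|=R|Y|$, where $Y$
has density $q$ and is independent of $R$. By hypothesis and by \eqref{borel}, both
$R|Y|-\sqrt k$ and $|Y|-\sqrt k$ converge in law to $N(0,1/2)$. Hence $\P[R=0]\to0$,
and $\sqrt k\log(R|Y|/\sqrt k)$ and $\sqrt k\log(|Y|/\sqrt k)$ have this same limit.
Dividing characteristic functions shows that
\begin{equation}\label{shell}
\sqrt k\,(R-1)\to0\quad\text{in probability}.
\end{equation}
By \eqref{couple} and \eqref{borel}, $\E d_{BL}(\mu_\theta,\sigma_\theta)\to0$.
Theorem \ref{bl} gives $\Delta_{(1-\eps)k,r}(\mu)\to0$, and since $r\sqrt k\to0$,
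condition $(\mathrm E_{(1-\eps)k})$ follows.

If in addition $\E d_{TV}(X_\theta,Z)\to0$, take $r_*=0$. The set $\B$ of Lemma
\ref{heavy} depends only on the direction of $y$, so
$Q_\mu(\B)\le Q_\sigma(\B)+o(1)$, and hence $\mu(H)\to0$. By \eqref{main},
$\Delta_{(1-\eps)k,0}(\mu)\to0$. Together with \eqref{shell}, this is
$(\mathrm E^*_{(1-\eps)k})$.

The sufficiency of $(\mathrm E_{2k})$ is immediate from \eqref{couple}, \eqref{borel}
and \eqref{chi}.

Finally, assume $(\mathrm E^*_\beta)$ with $\beta=(2+\eps)k$. After changing $X$ on an
event of vanishing probability, $X=R\sqrt d\,U'$ with $|R-1|\le t/\sqrt k$ and $t\to0$,
where the law $\nu$ of $U'$ has $\En_{2k}(\nu)\le\En_\beta(\nu)\to0$. The radius $R$
may depend on $U'$. Let $f(\theta,y)$ be continuous with $|f|\le1$, and put
$F^s(x):=\E f(\theta,s\sqrt d\,\theta x)$. In view of \eqref{borel} and \eqref{chi},
it is enough to show that
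\begin{equation}\label{radial}
\E\sup_{|s-1|\le t/\sqrt k}\big|F^s(U')-F^1(U')\big|\le Ct.
\end{equation}

Let $G\in\Hm_m$ with $\|G\|=1$, and let $G_\theta(y)$ be its conditional expectation
under $\sigma$ given $\sqrt d\,\theta x=y$. As a function of $x$ this lies in $\Hm_m$,
and $\E\|G_\theta\|^2\le w_m(2k)$; see the appendix. Since
$\int F^sG\,d\sigma=\E\int f(\theta,sy)G_\theta(y)q(y)\,dy$, a change of variables
gives, for $s\ge1/2$,
$$\Big|\partial_s\int F^sG\,d\sigma\Big|\le2\,\E\int\Big|
\inprod{y}{\nabla G_\theta}+\Big(k-\frac{(d-k-2)|y|^2}{d-|y|^2}\Big)G_\theta\Big|
\,q\,dy.$$
Under $q$, the variable $|y|^2/(d-|y|^2)$ is a ratio of independent $\chi^2$ variables
with $k$ and $d-k$ degrees of freedom. Its mean is $k/(d-k-2)$, and the coefficient of
$G_\theta$ above has $L^2(q)$ norm at most $C\sqrt k$. Also,
$\inprod{y}{\nabla G_\theta}^2$ is at most $|y|^2/(d-|y|^2)$ times the squared
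spherical gradient of $G_\theta(\sqrt d\,\theta x)$, whose integral is
$m(m+d-2)\|G_\theta\|^2$. By the Cauchy--Schwarz inequality, the component $F^s_m$ of
$F^s$ in $\Hm_m$ therefore satisfies
$$\|\partial_sF^s_m\|\le C(m+1)\sqrt{k\,w_m(2k)}.$$
On the other hand, applying \eqref{signed} to the signed measure
$\mathrm{sgn}(G)\nu$, whose energy is at most $I_\beta(\nu)\le2I_\beta(\sigma)$, shows
that $\int|G|\,d\nu\le\sqrt{2/w_m(\beta)}$. The expansion of a continuous function in
spherical harmonics is Abel summable, so the left side of \eqref{radial} is at most
$$\sum_{m\ge0}\int_{|s-1|\le t/\sqrt k}\E|\partial_sF^s_m(U')|\,ds
\le Ct\sum_{m\ge0}(m+1)\sqrt{\frac{w_m(2k)}{w_m(\beta)}}.$$
By \eqref{ratio}, the square root is at most $(1+\frac{2m}{3k})^{-\eps k/4}$. This
decreases with $k$, so the sum is bounded for $k\ge12/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
For the first example, fix a small $t>0$, let $N=\lceil(9/t)^k\rceil$, and let
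$\mu=\frac1N\sum_i(\delta_{x_i})^t$, where the $x_i$ are independent with law
$\sigma$. By \eqref{smooth} and \eqref{Isigma}, the mean of $\En_k(\mu)$ is at most
$(2/t)^k/N$. Fix points $x_i$ with $\En_k(\mu)\le(2/9)^k$, and let $X/\sqrt d$ have
law $\mu$. Then $\E d_{TV}(X_\theta,Z)\to0$, by \eqref{two} with $M=0$. However, any
$U'$ coupled to $X$ as in $(\mathrm E_\alpha)$ eventually lies with probability at
least $1/2$ in a union of $N$ balls of radius $3t$. Its $\alpha$-energy is thus at
least $(6t)^{-\alpha}/(4N)$. For $\alpha=(1+\eps)k$ and $t$ small enough this tends
to infinity, while $I_\alpha(\sigma)\le1$.

For the second example, let $t=1-\eps/2$ and let $\xi$ be a bounded random vector in
$\R^n$. Put $X=\sqrt d\,U$, where
$$U=\Big(\xi/\sqrt k,\ \sqrt{1-|\xi|^2/k}\;V\Big)$$
and $V$ is uniform on $\s^{d-n-1}$ and independent of $\xi$. Let $d\to\infty$ first
and then $k\to\infty$. By \eqref{super}, negative powers of the distance between two
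copies of $U$ are uniformly integrable in $d$. Hence the law $\mu$ of $U$ satisfies
$$1+\En_{2tk}(\mu)\longrightarrow\E\big(1-\inprod{\xi}{\xi'}/k\big)^{-tk}
\longrightarrow\E e^{t\inprod{\xi}{\xi'}}.$$
Let $G$ consist of the first $n$ columns of $\sqrt{d/k}\,\theta$. In the same limit,
$\|G\|_{op}\to1$ in probability, while $G^T\theta X$ and $G^TZ$ converge in law to
$\xi+Z'$ and $Z'$, with $Z'$ standard Gaussian in $\R^n$. Test functions of the form
$f(G^Ty)$ show that the lower limit of $\E d_{BL}(X_\theta,Z)$ is at least
$d_{BL}(\xi+Z',Z')$. By a diagonal argument, it suffices to keep this distance bounded
below while $\E e^{t\inprod{\xi}{\xi'}}\to1$.

A sparse mixture, as in \cite{DJ}, does this. Fix $s\in(t,1)$. Let the coordinates of
$\xi$ be independent, equal to $b$ with probability $p$ and to $0$ otherwise, where
$np^2(e^{sb^2}-1)=1$. Then
$$\E e^{t\inprod{\xi}{\xi'}}=\big(1+p^2(e^{tb^2}-1)\big)^n
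\le\exp\Big(\frac{e^{tb^2}-1}{e^{sb^2}-1}\Big),$$
which tends to $1$ as $b\to\infty$, uniformly in $n$. For $b$ fixed and $n\to\infty$,
the statistic $p\sum_i(e^{\sqrt s\,by_i-sb^2/2}-1)$ is asymptotically $N(0,1)$ if
$y=Z'$, and $N(1,1)$ if $y=\sqrt s\,\xi+Z'$. Thus
$d_{TV}(\sqrt s\,\xi+Z',Z')\ge1/3$ for large $n$. These two laws are obtained from
those of $\xi+Z'$ and $Z'$ by multiplying by $\sqrt s$ and adding Gaussian noise of
variance $1-s$. That operation turns indicators into $(1-s)^{-1/2}$-Lipschitz
functions, so $d_{BL}(\xi+Z',Z')\ge\sqrt{1-s}/3$.
\end{proof}

\section{Application: Projection Pursuit}

Consider a data set of nonzero points $x_1,\ldots,x_n\in\R^d$, and let $X$ be chosen
uniformly from it, so that the law of $X_\theta$ is the empirical distribution of the
projected data. Let $u_i=x_i/|x_i|$, let $\mu$ be the empirical measure of the $u_i$,
and put
$$a:=\frac1n\sum_i\min\Big\{1,\sqrt k\,\Big|\frac{|x_i|}{\sqrt d}-1\Big|\Big\},
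\qquad b:=\frac1{n^2}\sum_{i,j}|\inprod{u_i}{u_j}|.$$
For fixed $k$, the conditions of Theorem \ref{fixed} amount to $a\to0$ and $b\to0$.

For $k\to\infty$ and $k=o(d)$, Theorem \ref{bl} and \eqref{shell} show that the
conditions $a\to0$ and $\Delta_{\alpha,r}(\mu)\to0$, with $r=k^{-1/2-\eps/8}$, are
sufficient for $\E d_{BL}(X_\theta,Z)\to0$ when $\alpha=2k$, and necessary when
$\alpha=(1-\eps)k$. Apart from the truncation at $1$, the quantity
$\Delta_{\alpha,r}(\mu)$ is the minimum over probability vectors $p$ of
$$\frac12\sum_i\Big|p_i-\frac1n\Big|+
\sum_{i,j}p_ip_j\frac{K_{\alpha,r}(u_i,u_j)}{I_\alpha(\sigma)}-1,$$
where $K_{\alpha,r}$ is the smoothed Riesz kernel defined in the appendix. This is a
convex program which depends only on the Gram matrix of the $u_i$. If a group of
orthogonal maps permutes the data transitively, then by convexity the uniform weights
are optimal, and the criterion is simply an average over pairs of points.

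When the data are nearly orthogonal in a quantitative sense, the factor of two
disappears. Define the \emph{local dimension} of the data at $u_i$ by
$$\kappa_i:=\inf_{k^{-1/2}\le t\le1/2}\frac{\log\mu(B(u_i,t))}{\log t}.$$

\begin{thm}\label{profile}
Suppose that $k\to\infty$, $a\to0$ and $k=o(\log(1/b))$. Then for every
$\eps\in(0,1)$,
$$\frac2n\big|\{i:\kappa_i<(1-\eps)k\}\big|-o(1)\le\E d_{BL}(X_\theta,Z)
\le\frac2n\big|\{i:\kappa_i<(1+\eps)k\}\big|+o(1).$$
\end{thm}

Under the hypotheses of \cite{M2}, namely
$\sup_{|\xi|=1}\E\inprod{X}{\xi}^2=O(1)$ and $\E\big||X|^2-d\big|=O(\sqrt d)$, one has
$b=O(d^{-1/2})$, so the theorem applies to all $k\to\infty$ with $k=o(\log d)$. After
the few points with $|x_i|^2<d/2$ are discarded, $\mu(B(u_i,1/2))=O(1/d)$, and hence
$$(2-o(1))\frac{\log d}{\log k}\le\kappa_i\le\frac{2\log n}{\log k}.$$
The worst-case threshold $2\log d/\log\log d$ of \cite{M2} corresponds to the left end
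of this range. Theorem \ref{profile} locates the threshold for each data set.

\begin{proof}
Since $b\ge n^{-2}\sum_{i,j}\inprod{u_i}{u_j}^2\ge1/d$, one has $k=o(\log d)$. By
\eqref{couple} and \eqref{borel}, it is enough to estimate
$\E d_{BL}(\mu_\theta,\sigma_\theta)$. Take $(r_*,r)=(k^{-1/2},k^{-1/2-\eps/8})$.

The average of $\mu(B(u_i,1/2))$ over $i$ is at most $2b$, so
$\mu(B(u_i,1/2))\le\sqrt b$ for all but $o(n)$ indices. If such an index has
$\kappa_i<(1-\eps)k$, then $t^{(1-\eps)k}<\mu(B(u_i,t))\le\sqrt b$ for some
$t\ge r_*$. This forces $t\le b^{1/(2k)}\to0$, so that eventually
$t^{(1-\eps)k}>(100t)^{k-1}$ and $u_i$ is heavy. With $\B$ as in Lemma \ref{heavy},
the test function $(2-\mathrm{dist}(y,\B_\theta))_+-1$ gives the lower bound.

For the upper bound, one may assume that a fraction at least $1/k$ of the indices have
$\kappa_i\ge(1+\eps)k$. Let $\nu\le k\mu$ be the empirical measure of the
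corresponding $u_i$. It suffices to show that
$\E d_{TV}((\nu^r)_\theta,\sigma_\theta)\to0$. Apply \eqref{two} to $\nu^r$ with
$M=Lk$. By the second case of Lemma \ref{tail}, the middle term there is at most
$2^k8^{-k/2}$. By \eqref{smooth} and \eqref{laplace}, the square of the first term is
at most
$$\sum_{1\le m\le Lk}\binom{m+k-1}m\Big(k^2b+\frac1{\sqrt{d-1}}\Big)
\le C^k\sqrt b\to0.\qedhere$$
\end{proof}

\section{Appendix: Spherical harmonics and Riesz energy}

The facts in this section are classical, or immediate consequences of classical facts;
see \cite{Mul} for spherical harmonics and \cite{Mat} for energies. All exponents
$\alpha,\beta,2k$ lie in $(0,d-3]$. Let $P_m$ be the Gegenbauer polynomial for
$\s^{d-1}$ with $P_m(1)=1$, and let
$$N_m:=\dim\Hm_m=\frac{2m+d-2}{m+d-2}\cdot\frac{(d-1)_m}{m!}\ge\frac{(d-1)_m}{m!}.$$
The addition formula gives $\|\nu_m\|^2=N_m\iint P_m(\inprod{x}{x'})\,d\nu\,d\nu$.

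\emph{The expansion of the energy.} By the Funk--Hecke and Rodrigues formulas and $m$
integrations by parts, the eigenvalue on $\Hm_m$ of the kernel
$(1-\inprod{x}{x'})^{-\alpha/2}$ is proportional to
$$\frac{(\alpha/2)_m}{2^m(\frac{d-1}2)_m}\int_{-1}^1
(1-t)^{\frac{d-3-\alpha}2}(1+t)^{\frac{d-3}2+m}\,dt,$$
and hence to $w_m(\alpha)$. It follows that
\begin{equation}\label{signed}
I_\alpha(\nu)=I_\alpha(\sigma)\sum_{m\ge0}w_m(\alpha)\|\nu_m\|^2
\end{equation}
for positive $\nu$, and for signed $\nu$ with $I_\alpha(|\nu|)<\infty$. To justify
this, replace the kernel by $(1-s\inprod{x}{x'})^{-\alpha/2}$ and let $s\uparrow1$:
the eigenvalues increase with $s$, and the kernels are dominated by a multiple of the
limit. For $\alpha<\beta$,
\begin{equation}\label{ratio}
\frac{w_m(\alpha)}{w_m(\beta)}\le\prod_{j=0}^{m-1}
\Big(1-\frac{\beta-\alpha}{\beta+2j}\Big)
\le\Big(1+\frac{2m}\beta\Big)^{-(\beta-\alpha)/2}.
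\end{equation}

\emph{Smoothing.} If $u$ is uniform on the unit sphere of a subspace of dimension at
least $\alpha+2$, then
\begin{equation}\label{super}
\E|u-p|^{-\alpha}\le1\qquad\text{for every }p.
\end{equation}
Indeed, it is enough to consider $p$ in the subspace, where the left side is a radial
superharmonic function of $p$ and so is largest at the origin. In particular,
\begin{equation}\label{Isigma}
2^{-\alpha}\le I_\alpha(\sigma)\le1.
\end{equation}
Let $K_{\alpha,r}(x,x'):=\E|\xi-\xi'|^{-\alpha}$, for $\xi,\xi'$ independent with laws
$(\delta_x)^r$ and $(\delta_{x'})^r$, so that
$I_\alpha(\nu^r)=\iint K_{\alpha,r}\,d\nu\,d\nu$. Then
\begin{equation}\label{smooth}
K_{\alpha,r}(x,x')\le\min\big\{r^{-\alpha},\,8^\alpha|x-x'|^{-\alpha}\big\},\qquad
\|(\nu^r)_m\|\le\|\nu_m\|.
\end{equation}
The bound $r^{-\alpha}$ comes from \eqref{super}, and if $|x-x'|\ge8r$, then
$|\xi-\xi'|\ge|x-x'|/2$. The last inequality holds because
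$(\nu^r)_m=P_m(\sqrt{1-r^2})\,\nu_m$.

\emph{Tensors.} Each $F\in\Hm_m$ has the form $F(z)=\inprod{T}{z^{\otimes m}}$ for a
real traceless symmetric tensor $T$; the pairing is bilinear, and tensors carry the
Hilbert--Schmidt norm. Wick's formula gives $\E|F(Z+iZ')|^2=2^mm!\|T\|^2$, which is
the Bargmann--Fock norm, and $\E F(Z)^2=m!\|T\|^2$. In polar coordinates the latter
reads $m!\|T\|^2=d(d+2)\cdots(d+2m-2)\|F\|^2$. So for $\alpha\le k$ and $k\ge2$,
\begin{equation}\label{tensor}
m!\|T\|^2\le\Big(\frac{d+2m}{d-k}\Big)^m(\alpha/2)_m\,\|F\|_\alpha^2.
\end{equation}
The complex traceless symmetric tensors form an irreducible representation of the
orthogonal group, of dimension $N_m$. By Schur's orthogonality relations, for
$S\in(\C^k)^{\otimes m}$ and $m\ge1$ the variable
$\inprod{T}{(\theta^T)^{\otimes m}S}$ has mean zero, and
\begin{equation}\label{schur}
\E\big|\inprod{T}{(\theta^T)^{\otimes m}S}\big|^2\le\frac{\|T\|^2\|S\|^2}{N_m}
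\le\frac{m!\|T\|^2\|S\|^2}{(d-1)^m}.
\end{equation}

\emph{Second moments.} Conditional expectation given $\theta x$ under $\sigma$ is the
average $\Pi_\theta$ over the orthogonal maps fixing $\theta_1,\ldots,\theta_k$. It
preserves each $\Hm_m$. It maps the polynomials of degree at most $m$ on the sphere
onto the polynomials of degree at most $m$ in $\theta x$, so its rank on $\Hm_m$ is
$\binom{m+k-1}m$. By Schur's lemma, $\E\Pi_\theta$ acts on $\Hm_m$ as the scalar
$$\Lambda_m:=\frac1{N_m}\binom{m+k-1}m\le\frac{(k)_m}{(d-1)_m}\le w_m(2k).$$
If $\sum_m\Lambda_m\|\nu_m\|^2<\infty$, then $\sum_m\Pi_\theta\nu_m$ converges in
$L^2(\sigma)$ for almost every $\theta$. Comparing moments shows that it is the density
of $\nu_\theta$ with respect to $\sigma_\theta$. Thus, for a probability measure $\nu$,
\begin{equation}\label{chi}
\E\chi^2(\nu_\theta\,|\,\sigma_\theta)\le\sum_{m\ge1}\Lambda_m\|\nu_m\|^2
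\le\En_{2k}(\nu).
\end{equation}
Laplace's formula $P_m(t)=\E(t+i\sqrt{1-t^2}\,v_1)^m$, with $v$ uniform on $\s^{d-2}$,
gives $|P_m(t)|\le|t|+(d-1)^{-1/2}$ for $m\ge1$, and so
\begin{equation}\label{laplace}
\Lambda_m\|\nu_m\|^2\le\binom{m+k-1}m\Big(\iint|\inprod{x}{x'}|\,d\nu\,d\nu
+\frac1{\sqrt{d-1}}\Big).
\end{equation}

For high degrees, the second moment with respect to Lebesgue measure is more efficient.
The vector $\sqrt d\,\theta(x-x')$ has a continuous density whose maximum,
$q(0)|x-x'|^{-k}$, is at the origin. Mollification and dominated convergence give the
Kaufman--Mattila identity: if $\rho$ is a signed measure with $I_k(|\rho|)<\infty$, then
$\rho_\theta$ has a Lebesgue density $p_\theta$ with $\E\int p_\theta^2=q(0)I_k(\rho)$.
The ball of radius $2\sqrt k$ in $\R^k$ has volume at most $(8\pi e)^{k/2}$, so
$\E\int_{|y|\le2\sqrt k}|p_\theta|\le2^k\sqrt{I_k(\rho)}$. By \eqref{q}, the complement
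of this ball has $q$-measure at most $1/k$. For a probability measure $\nu$ with
$I_k(\nu)<\infty$, apply this to $\rho=\nu-\sum_{0\le m\le M}\nu_m\sigma$, and treat
the remaining degrees as in \eqref{chi}. The result is
\begin{equation}\label{two}
\E d_{TV}(\nu_\theta,\sigma_\theta)\le
\Big(\sum_{1\le m\le M}\Lambda_m\|\nu_m\|^2\Big)^{1/2}
+2^k\Big(\sum_{m>M}w_m(k)\|\nu_m\|^2\Big)^{1/2}+\frac1k.
\end{equation}

\end{document}
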